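\documentclass[11pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
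\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Scattering by clusters of Kerr nano-particles]
{Electromagnetic waves generated by clusters of Kerr nano-particles:\\
universality and symplectic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine which relations between incoming and outgoing waves can be
approximated, at a fixed frequency, by clusters of small lossless non-magnetic
balls with a saturable Kerr response. The model is the full three-dimensional
Maxwell system, and the clusters are required to have a unique solution for each
incident wave in the working range. There are two answers. A smooth map acting on
finitely many channels can be approximated uniformly on bounded sets of incident
waves if and only if it is phase equivariant, time reversible and symplectic.
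On a compact set of incident waves the last two restrictions disappear: every
continuous, phase equivariant, energy preserving map can be approximated.
Linear balls, one focusing nonlinearity and one defocusing nonlinearity suffice,
and the cluster can be placed in any given open set. In particular, such clusters
imitate circulators, and they reproduce the far fields of weakly nonlinear
bianisotropic and double negative bodies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Motivation}

Two small particles tuned to a common resonance can do what neither does alone.
Cao, Ghandriche and Sini showed in \cite{CGS1} that a dielectric-plasmonic dimer
radiates as an electric and a magnetic dipole at once. In \cite{CGS2} they derived
the Foldy--Lax system for a cluster of such dimers. The aim of this programme is
design: one wants to assemble non-magnetic particles into a body with a prescribed
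response, for instance a double negative one. The strong fields of resonant
particles also magnify weak nonlinearities. This is one of the applications named
in \cite{CGS1}, and it is the basis of nonlinear metamaterials \cite{LSK}. The
question behind these works is the following.
\begin{quote}
\emph{Which electromagnetic responses can a cluster of resonant nano-particles
generate?}
\end{quote}

For linear structures at one frequency, the constructions of \cite{Mi,MiS} indicate
that passivity and reciprocity are the only restrictions. For nonlinear particles
the scattering matrix becomes a nonlinear map, which need not even be single
valued. Three restrictions are classical in the lossless case: conservation of
energy, covariance under a change of phase, and time reversal. We show that they
are not the right list. If one tests all incident waves of bounded energy, a fourth
restriction appears, and there is no other. If one tests a compact family of waves,
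only the first two remain.

\subsection{Main results}

Fix a wave number $k>0$ and a non-empty open set $\Omega\subset\RR^3$. We consider
\begin{equation}\label{maxwell}
\Curl E-ikH=0,\qquad \Curl H+ik\,\epsilon_r(x,|E|^2)\,E=0\qquad\text{in }\RR^3,
\end{equation}
where $\epsilon_r=1$ outside a cluster $D$. We write $E=E^{Inc}+E^s$ and impose the
Silver--M\"uller condition on the scattered field, so that
$E^s(x)=\frac{e^{ik|x|}}{|x|}\big(E^\infty(\hat x)+\mathcal O(|x|^{-1})\big)$.

Let $\cH$ be the space of square integrable tangential fields on $\mathbb S^2$, and
put $\cB_R:=\{g\in\cH:\|g\|\le R\}$. Inner products are antilinear in the first
argument. The incident fields are the Herglotz waves
\begin{equation*}
E^{Inc}(x)=\cE g(x):=\frac{k^{3/2}}{4\pi}\int_{\mathbb S^2}g(\theta)\,
e^{ik\theta\cdot x}\,d\theta,\qquad g\in\cH .
\end{equation*}
The \emph{scattering map}, which sends the incoming amplitude to the outgoing one,
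is
\begin{equation}\label{def-S}
S_D(g):=g+2i\,k^{-1/2}E^\infty .
\end{equation}
Time reversal is the conjugation $(Cg)(\theta):=\overline{g(-\theta)}$. It satisfies
$\cE Cg=\overline{\cE g}$.

\begin{assumption}\label{ass}
By a \emph{cluster} we mean a medium of the following kind.
\begin{enumerate}
\item \emph{The particles.} $D$ is a finite union of balls $D_j=z_j+aB\subset\Omega$,
$1\le j\le\aleph$, with disjoint closures. Here $B$ is the unit ball.
\item \emph{The permittivities.} In $D_j$,
\[
\epsilon_r=1+\eta_j+f_j(\tau|E|^2),\qquad \eta_j\in\RR,\qquad f_j\in\{0,f_+,f_-\},
\]
with one constant $\tau>0$ for the whole cluster.
\item \emph{The two nonlinearities.} The smooth functions $f_\pm:[0,\infty)\to\RR$
are fixed throughout the paper. They satisfy $f_\pm(0)=0$ and $f_-'(0)<0<f_+'(0)$.
The maps $x\mapsto f_\pm(|x|^2)x$ of $\CC^3$ have Lipschitz constant at most
$c_0<1/2$.
\end{enumerate}
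\end{assumption}

An example is the saturable Kerr law $f_\pm(t)=\pm t/(1+3t)$, or any smaller positive
multiple of it. The constant $\tau$ only sets the unit of intensity, since
$\sqrt\tau E$ solves the problem with $\tau=1$.

Let $P(E):=(\epsilon_r-1)E$ be the polarization and let
$GP:=(k^2+\nabla\div)(\Phi_k*P)$, where $\Phi_k(x):=e^{ik|x|}/(4\pi|x|)$. The
scattering problem is equivalent to the Lippmann--Schwinger equation
\begin{equation}\label{LS}
E-GP(E)=U\quad\text{in }\LL^2(D)
\end{equation}
with $U=\cE g$. Nonlinear resonators are often multistable, and we want to exclude
this.

\begin{definition}\label{def-wp}
A cluster is \emph{well posed at level $R$} if there is $c>0$ such that, for all $U$
at distance less than $c$ from $\cE\cB_R$ in $\LL^2(D)$, equation \eqref{LS} has
exactly one solution, and this solution is a Lipschitz function of $U$.

A map $T$ with values in $\cH$ is \emph{realizable on} a bounded set
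$\cK\subset\cH$ if, for every $\delta>0$ and every $R$ with $\cK\subset\cB_R$, there
is a cluster which is well posed at level $R$ and satisfies
\[
\sup_{g\in\cK}\|S_D(g)-T(g)\|\le\delta .
\]
\end{definition}

Let $V\subset\cH$ be a finite dimensional subspace with $CV=V$, such as the span of
the vector spherical harmonics up to a given degree. We write $\Pi_V$ for the
orthogonal projection. A map $T:V\to V$ is always extended to $\cH$ by leaving the
other channels untouched: $T(g):=T(\Pi_Vg)+g-\Pi_Vg$. Derivatives are taken in the
real sense.

\begin{theorem}[Bounded sets of incident waves]\label{main-1}
A smooth map $T:V\to V$ is realizable on every ball $\cB_R$ if and only if it has
the following three properties.
\begin{enumerate}
\item[(P)] \emph{Phase equivariance:} $T(e^{i\alpha}x)=e^{i\alpha}T(x)$ for all
$\alpha\in\RR$.
\item[(R)] \emph{Reversibility:} $T(CT(x))=Cx$.
\item[(S)] \emph{Symplecticity:} $\Im\ip{DT(x)y_1}{DT(x)y_2}=\Im\ip{y_1}{y_2}$ for all
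$x,y_1,y_2\in V$.
\end{enumerate}
\end{theorem}

Properties (P) and (S) imply $\|T(x)\|=\|x\|$. Indeed $T(0)=0$ and
$DT(x)(ix)=iT(x)$, so (S) with $y_1=ix$ says that $\|T(x)\|^2-\|x\|^2$ has zero
derivative.

\begin{theorem}[Compact sets of incident waves]\label{main-2}
Let $\cK\subset\cH$ be compact and invariant under $g\mapsto e^{i\alpha}g$. A map
$T:\cK\to\cH$ is realizable on $\cK$ if and only if it is continuous, satisfies
{\rm(P)}, and $\|T(g)\|=\|g\|$ on $\cK$.
\end{theorem}

Theorem \ref{main-1} applies to effective media. Consider a body, occupying a
bounded open set $\Omega_0$, with polarization $P$ and magnetization $M$. In the
variables $u=(E,iH)$ and $p=(P,iM)$, its Lippmann--Schwinger equation is
\begin{equation}\label{eff}
u=\mathbf b g+\mathbf Gp,\qquad
\mathbf bg:=\begin{pmatrix}\cE g\\ k^{-1}\Curl\cE g\end{pmatrix},\quad
\mathbf G:=\begin{pmatrix}G&k\Curl\Phi_k*\\ k\Curl\Phi_k*&G\end{pmatrix}.
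\end{equation}
We define the gradient of a real function by $dW=2\Re\ip{\nabla W}{du}$. We call $W$
\emph{invariant} if $W(e^{i\alpha}u)=W(\bar u)=W(u)$.

\begin{corollary}\label{cor}
Let the constitutive law in $\Omega_0$ be $p=\Lambda(x)u+\nabla_uw(x,u)$. Here
$\Lambda$ is a bounded field of real symmetric $6\times6$ matrices, and $w$ is smooth
on $\overline{\Omega_0}\times\CC^6$ and invariant in $u$. Suppose that
$I-\mathbf G\Lambda$ is invertible on $\LL^2(\Omega_0)$ and that
\[
\|(I-\mathbf G\Lambda)^{-1}\mathbf G\|\ \sup_x\Lip\nabla_uw(x,\cdot)<1 .
\]
Then the scattering map \eqref{def-S} of this body is realizable on every $\cB_R$.
\end{corollary}

No sign condition is imposed on $\Lambda$. The body may be chiral or double
negative, and its nonlinearity may be magnetic or magneto-electric, although all
the particles are isotropic and non-magnetic.

\subsection{Discussion about the results}

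Theorem \ref{main-2} has two immediate consequences.
\begin{enumerate}
\item Every unitary map of $V$ is realizable on the balls of $V$, reciprocal or not.
Thus a passive, lossless, unbiased cluster can act as a circulator on all
superpositions of the channels in $V$, over a whole range of powers.
\item With a reference wave, a cluster evaluates any continuous function. Let
$\varphi$ map the closed unit ball of $V$ continuously into $V$, let $e\perp V$ be a
unit vector, and let $s>\sup\|\varphi\|$. The theorem applies to
\[
e^{i\alpha}(se+x)\longmapsto
e^{i\alpha}\Big(\big(s^2+\|x\|^2-\|\varphi(x)\|^2\big)^{1/2}e+\varphi(x)\Big).
\]
\end{enumerate}
Neither statement conflicts with Theorem \ref{main-1}, or with the known limits on
nonlinear isolators \cite{SYF,FS}. The clusters of Theorem \ref{main-2} leak a little
energy into auxiliary channels, and they are very sensitive to waves entering
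through these channels. Theorem \ref{main-1} describes what is possible when the
response to such waves is prescribed as well.

The closest mathematical works on nonlinear resonators are those of Ammari and
Kosche \cite{AK}, Ammari and Li \cite{AL}, and Ammari, Gorea and Li \cite{AGL}. They
analyse given high-contrast resonators for the scalar cubic Helmholtz equation
through finite dimensional reductions. Our Proposition \ref{prop-FL} is a reduction
of the same nature for the Maxwell system. The nonlinear far-field operator was
studied by Griesmaier, Kn\"oller and Mandel \cite{GKM}, who proved that it determines
the medium. We are not aware of an earlier description of the set of such operators.
The model for this type of result is the closure theorem of Camar-Eddine and
Seppecher \cite{CS} in linear elasticity.

Universality is known when ideal transformations can be composed at will: see
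\cite{LB} for Kerr gates and \cite{Tu} for symplectic maps. It is also known for
linear optical systems whose input is encoded nonlinearly \cite{RSO}, and nonlinear
media have been trained numerically to compute \cite{HWMF}. A scatterer cannot be
treated as a sequence of gates, because each particle acts back on all the others.
The main task below is to build a composition out of reciprocal interactions while
keeping global uniqueness.

We borrow several ideas. The chain in Section \ref{sec-chain} is Chaperon's method of
broken geodesics \cite{Ch}. Lemma \ref{lem-ridge} adapts the density argument of
\cite{LLPS}. The necessity of (S) follows the route from Gromov's non-squeezing
theorem \cite{Gr1} to $C^0$-rigidity \cite{El,EH}, with a finite dimensional
truncation in the spirit of Kuksin \cite{Ku}. Theorem \ref{main-2} is akin to the
flexibility of symplectic embeddings of high codimension \cite{Gr2}, but its proof
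is explicit.

The scope of the results is as follows. They concern far fields in the
time-harmonic model \eqref{maxwell}, which neglects higher harmonics, and they say
nothing about stability in time. The linear permittivities are tuned very precisely
near the plasmonic value $-2$, and we give no bound on the number of particles. We do
not know whether one sign of the nonlinearity would suffice.

Section \ref{sec-pre} contains the conservation laws and a perturbation lemma.
Section \ref{sec-alg} states three propositions on the algebraic system of the
cluster, from which the main results are deduced in Section \ref{sec-main}. The
propositions are proved in Sections \ref{sec-constr} and \ref{sec-FL}. Two
approximation lemmas are left to the appendix.

\section{Some preliminaries and a-priori estimates}\label{sec-pre}

\subsection{The Lippmann--Schwinger operator}

Let $G_0$ be defined as $G$, with $\Phi_k$ replaced by its real part. Its kernel away
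from the origin, also denoted by $G_0(x)$, is real, symmetric and even. Since
$\Im\Phi_k(x)=\frac{k}{16\pi^2}\int_{\mathbb S^2}e^{ik\theta\cdot x}d\theta$, we have
\begin{equation}\label{split}
G=G_0+i\,\cE\cE^*,\qquad
\cE^*P(\theta)=\frac{k^{3/2}}{4\pi}(I-\theta\otimes\theta)
\int e^{-ik\theta\cdot y}P(y)\,dy .
\end{equation}
The far field of $GP$ is $k^{1/2}\cE^*P$, hence $S_D(g)=g+2i\,\cE^*P$. On $\LL^2(D)$
the operator $G_0$ is bounded and self-adjoint, and $\cE:\cH\to\LL^2(D)$ is compact
and injective \cite{CK}.

The Magnetization operator $\nabla M(P):=-\nabla\div(\Phi_0*P)$ is self-adjoint on
$\LL^2(B)$. Its eigenspaces span $\LL^2(B)$, and its eigenvalues are $0$, $1$ and
$n/(2n+1)$, $n\ge1$. The last ones correspond to the gradients of the homogeneous
harmonic polynomials of degree $n$; see \cite{FP}. Therefore
\begin{equation}\label{gap}
\ker(\nabla M-\tfrac13)=\{\text{constants}\},\qquad
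\operatorname{dist}\big(\tfrac13,\ \sigma(\nabla M)\setminus\{\tfrac13\}\big)
=\tfrac1{15}.
\end{equation}

\subsection{Conservation laws and a-priori estimates}

Let $X$ be a complex Hilbert space with a conjugation $u\mapsto\bar u$. An operator
is \emph{real} if it intertwines the conjugations. A \emph{network} is a system
\begin{equation}\label{net}
u=bg+(A+ibb^*)p,\qquad p=\nabla W(u),\qquad\text{with output }\ s:=g+2ib^*p .
\end{equation}
Here $b:\cH\to X$ and $A=A^*$ are bounded and real, and $W$ is invariant. We assume
that $\nabla W$ is locally Lipschitz and has a G\^ateaux derivative which is symmetric
for $\Re\ip\cdot\cdot$. By \eqref{split}, a cluster is a network with $X=\LL^2(D)$,
$A=G_0$ and $b=\cE$. In the same way \eqref{eff} is a network, because the imaginary
part of $\mathbf G$ is $\mathbf b\mathbf b^*$.

\begin{lemma}\label{lem-cons}
Let $(g,u)$ solve \eqref{net} with output $s$.
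\begin{enumerate}
\item We have $\|s\|=\|g\|$ and $\|b^*p\|\le\|g\|$.
\item The pairs $(e^{i\alpha}g,e^{i\alpha}u)$ and $(Cs,\bar u)$ are solutions, with
outputs $e^{i\alpha}s$ and $Cg$.
\item Along a two-parameter $C^1$ family of solutions,
$\Im\ip{\partial_1s}{\partial_2s}=\Im\ip{\partial_1g}{\partial_2g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q:=b^*p$ and $m:=g+iq$. Then
\[
g=m-iq,\qquad s=m+iq,\qquad u=bm+Ap .
\]
Phase invariance gives $\Im\ip pu=0$, hence $\Im\ip qg+\|q\|^2=0$. This proves (1).
Assertion (2) is read off the displayed relations. The symmetry of $D\nabla W$ gives
$\Re\ip{\partial_1p}{\partial_2u}=\Re\ip{\partial_2p}{\partial_1u}$. As $A=A^*$, it
follows that $\Re\ip{\partial_1q}{\partial_2m}=\Re\ip{\partial_2q}{\partial_1m}$. Now
(3) follows from
\begin{equation}\label{sympl}
\Im\ip{\partial_1s}{\partial_2s}-\Im\ip{\partial_1g}{\partial_2g}
=2\Re\ip{\partial_1m}{\partial_2q}-2\Re\ip{\partial_1q}{\partial_2m}.
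\end{equation}
\end{proof}

\subsection{Regular systems}

Consider a finite dimensional system $\cF(x)=bg$, with $\cF$ of class $C^1$ and $b$
bounded and linear. We call it \emph{$R$-regular} if, for each $g\in\cB_R$, it has
exactly one solution $x(g)$, and $D\cF(x(g))$ is invertible.

\begin{lemma}\label{lem-pert}
Let the system be $R$-regular. For every large $\rho$ there are $\delta_0,C_0>0$ with
the following property. Let $g\in\cB_R$, and let $\cR$ be a map on $\{|x|\le\rho\}$
with $\sup|\cR|+\Lip\cR\le\delta_0$. Then $\cF(x)+\cR(x)=bg$ has exactly one solution
with $|x|\le\rho$. The solutions for two such maps $\cR,\cR'$ differ by at most
$C_0\sup|\cR-\cR'|$. If $\cR$ is $C^1$, then $D\cF+D\cR$ is invertible at the solution.
\end{lemma}

\begin{proof}
The set $b\cB_R$ is compact. By uniqueness and the inverse function theorem, $x(g)$
depends continuously on $bg$. Hence there are $C_1,r>0$, independent of $g$, such that
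$L:=D\cF(x(g))$ satisfies $|L^{-1}|\le C_1$, and $|D\cF(x)-L|\le1/(4C_1)$ for
$|x-x(g)|\le r$. Take $\rho>r+\max|x(g)|$. By compactness, $|\cF(x)-bg|$ has a
positive lower bound when $|x|\le\rho$ and $|x-x(g)|\ge r$. So for small $\delta_0$ all
solutions satisfy $|x-x(g)|<r$. On the corresponding closed ball,
$x\mapsto x-L^{-1}(\cF(x)+\cR(x)-bg)$ is a self-map with Lipschitz constant at most
$1/2$. All the assertions follow.
\end{proof}

Thus regularity survives a perturbation which is small in $C^1$ on bounded sets,
\emph{provided that} the solutions of the perturbed system are bounded a priori. We
shall check such a bound each time.

\section{Nonlinear algebraic system of the cluster}\label{sec-alg}

A \emph{dipole system} is a system for $p=(p_1,\dots,p_N)\in(\CC^3)^N$ of the form
\begin{equation}\label{dip}
(\zeta_j+\beta_j|p_j|^2)\,p_j-\big((A+ibb^*)p\big)_j=(bg)_j,\qquad 1\le j\le N,
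\end{equation}
with output $g+2ib^*p$. Here $A$ is a real symmetric matrix, $b:\cH\to\CC^{3N}$ is
bounded and real, $\zeta_j\in\RR$, and $\beta_j\in\{0,-f_+'(0),-f_-'(0)\}$. It is a
\emph{Foldy--Lax system} if there are distinct points $z_j\in\Omega$ such that
\begin{equation}\label{FL}
(bg)_j=\cE g(z_j),\qquad A_{jl}=G_0(z_j-z_l)\quad(j\ne l),\qquad A_{jj}=0 .
\end{equation}

The first proposition solves the design problem when the couplings $A$ and $b$ are
free. The second shows that linear particles can create any couplings. The third
returns to the Maxwell system. In all three, $R,\delta>0$ are arbitrary, and outputs
are compared uniformly on $\cB_R$.

\begin{proposition}\label{prop-syn}
Let $T:V\to V$ be smooth and satisfy {\rm(P), (R), (S)}. There is an $R$-regular
dipole system, with all $\beta_j\ne0$, whose output is within $\delta$ of $T$.
\end{proposition}

\begin{proof}
See Section \ref{sec-chain}.
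\end{proof}

\begin{proposition}\label{prop-wire}
Given an $R$-regular dipole system with all $\beta_j\neq0$, there is an $R$-regular
Foldy--Lax system such that the two outputs differ by at most $\delta$.
\end{proposition}

\begin{proof}
See Sections \ref{sec-dimer} and \ref{sec-wire}.
\end{proof}

\begin{proposition}\label{prop-FL}
Consider an $R$-regular Foldy--Lax system. Choose $f_j$ with $f_j'(0)=-\beta_j$, and
put $\tau:=81|B|^3a^9$. There are $\eta_j=-3+\mathcal O(a^2)$ such that, for small
$a$, the cluster $\bigcup_j(z_j+aB)$ is well posed at level $R$ and $S_D$ is within
$\delta$ of the output of the system.
\end{proposition}

\begin{proof}
See Section \ref{sec-FL}.
\end{proof}

\section{Proof of the main results}\label{sec-main}

The Hamiltonian vector field of a real function $h$ on $V$ is $2i\nabla h$. If $h$ is
phase invariant, its flow preserves the norm and satisfies (P) and (S). For a
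bijection $\Psi$ of $V$ we put
\[
\Psi^\top:=C\Psi^{-1}C .
\]
Then $(\Psi_1\Psi_2)^\top=\Psi_2^\top\Psi_1^\top$ and $(\Psi^\top)^\top=\Psi$, and (R)
says that $T^\top=T$. Since $C$ reverses the sign of $\Im\ip\cdot\cdot$, the map
$\Psi^\top\Psi$ satisfies (P), (R) and (S) whenever $\Psi$ is a diffeomorphism
satisfying (P) and (S).

\subsection{Proof of Theorem \ref{main-1}}

Sufficiency follows by applying Propositions \ref{prop-syn}, \ref{prop-wire} and
\ref{prop-FL} in turn. Conversely, let $T$ be realizable on every $\cB_R$. By Lemma
\ref{lem-cons}, the scattering map of a well posed cluster preserves the norm and
satisfies (P) and (R) on $\cB_R$. These properties pass to the continuous uniform
limit $T$. In particular $T$ is a diffeomorphism, with $T^{-1}=CTC$. Property (S)
involves derivatives, on which the hypothesis gives no information. We prove it in
three steps.

\medskip\noindent(I). \emph{Differentiability of the solution.}
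Fix a cluster which is well posed at level $R$. Let $\Sigma:U\mapsto E$ be the
solution operator of \eqref{LS}, with Lipschitz constant $C_1$. The pointwise map
$E\mapsto P(E)$ is $C^1$ with bounded derivative. On $\LL^2(D)$ it is therefore
Lipschitz and G\^ateaux differentiable, and $P'(E)$ is strongly continuous in $E$.

At $E=\Sigma U$ put $\cL:=I-GP'(E)$. From $E+t\xi=\Sigma(U+t\cL\xi+o(t))$ we get
$\|\xi\|\le C_1\|\cL\xi\|$. Given $U_1\in\LL^2(D)$, the quotients
$\xi_t:=(\Sigma(U+tU_1)-E)/t$ are bounded. They solve $\xi_t-G(m_t\xi_t)=U_1$, with
matrix fields $m_t$ which are bounded and tend to $P'(E)$ in measure. A weak limit
$\xi$ then solves $\cL\xi=U_1$. So $\cL$ is invertible, and $\cL^{-1}$ is uniformly
bounded and strongly continuous in $U$. Finally $E+t\cL^{-1}U_1$ solves \eqref{LS}
with right side $U+tU_1+o(t)$. Hence $\Sigma$ has G\^ateaux derivative $\cL^{-1}$.

\medskip\noindent(II). \emph{Truncation to finitely many channels.}
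Let $V_n\supset V$ be increasing $C$-invariant subspaces, of finite dimension at least
two, with dense union. Write $\Pi_n:=\Pi_{V_n}$. By compactness,
$\|(I-\Pi_n)\cE^*\|\to0$. For large $n$ and $g\in V_n\cap\cB_R$, the map
\[
U\longmapsto\cE g-i\,\cE(I-\Pi_n)\cE^*P(\Sigma U)
\]
is a contraction of the closed ball of radius $c/2$ about $\cE g$, with $c$ as in
Definition \ref{def-wp}. Its fixed point $U_n(g)$ is $C^1$ in $g$. Indeed, the solution
of the linearized fixed point equation gives a fixed point up to an error $o(t)$.
Thus it is the directional derivative, and it is continuous in $g$ by (I).

The field $E=\Sigma U_n(g)$ solves the network with $A=G_0$ and $b=\cE\Pi_n$. Its
output is $S_n(g):=g+2i\,\Pi_n\cE^*P(E)\in V_n$, and
\[
\sup_{V_n\cap\cB_R}\|S_n-S_D\|\longrightarrow0 .
\]
By Lemma \ref{lem-cons}, $S_n$ is symplectic and preserves the norm. It is therefore a
local diffeomorphism which maps each sphere about $0$ to itself by a covering. These
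spheres are simply connected. So $S_n$ is a symplectic $C^1$ diffeomorphism of the
open ball of radius $R$ in $V_n$.

Combine this with Lemma \ref{lem-smooth} and the hypothesis on $T$. We find that, for
all $R,\delta>0$, there are a finite dimensional $V'\supset V$ and a smooth symplectic
embedding $\Gamma:V'\cap\cB_R\to V'$ with
\begin{equation}\label{Gamma}
\sup_{V'\cap\cB_R}\|\Gamma-T\|\le\delta .
\end{equation}

\medskip\noindent(III). \emph{Rigidity.}
A symplectic ball, respectively cylinder, of radius $r$ is the image of
$\{\|x\|\le r\}$, respectively of $\{|x_1|\le r\}$, under a real-linear symplectic
map. We use two classical facts.
\begin{enumerate}
\item[(a)] No smooth symplectic embedding maps a symplectic ball into a symplectic
cylinder of smaller radius in a space of the same dimension \cite{Gr1}.
\item[(b)] Call a real-linear map non-squeezing if it maps no symplectic ball into a
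symplectic cylinder of smaller radius. If $L$ and $L^{-1}$ are non-squeezing, then
$L$ is symplectic or anti-symplectic \cite[Section 2.4]{MS}.
\end{enumerate}
Fix $x\in V$ and $R>\|x\|$. Suppose that $DT(x)$ maps a symplectic ball $K\subset V$ of
radius $r$ into a cylinder $\{|\ell|\le r'\}$ with $r'<r$. Here $\ell:V\to\CC$ is the
first coordinate of a linear symplectic map. Fix $r'<r''<r$. For small $t>0$ we have
$|\ell(T(x+ty)-T(x))|\le tr''$ for all $y\in K$.

Extend the linear map defining $K$ by the identity on $V'\ominus V$. This gives a
symplectic ball $K'\subset V'$ of radius $r$ with $\Pi_VK'=K$, whose diameter is
bounded independently of $V'$. So we can fix $t$ such that also $x+tK'\subset\cB_R$
for every $V'$. By \eqref{Gamma}, the symplectic embedding
$y\mapsto(\Gamma(x+ty)-T(x))/t$ maps $K'$ into the cylinder
$\{|\ell\Pi_V|\le r''+\|\ell\|\delta/t\}$. For small $\delta$ this contradicts (a).

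Hence $DT(x)$ is non-squeezing for all $x$. So is $DT(x)^{-1}=C\,DT(CT(x))\,C$, because
$C$ preserves the families of symplectic balls and cylinders of a given radius. By (b),
$DT(x)$ is symplectic or anti-symplectic, and by continuity the sign does not depend
on $x$. The map $DT(0)$ is complex linear and isometric, hence symplectic. This proves
(S). \qed

\subsection{Proof of Theorem \ref{main-2}}

Necessity follows from Lemma \ref{lem-cons} and the continuity of $S_D$. For
sufficiency, fix $\delta>0$ and $R$ with $\cK\subset\cB_R$. By Theorem \ref{main-1} it
is enough to approximate $T$ on $\cK$ by a map $\Psi^\top\Psi$ acting on a suitable
space $V$. The map $\Psi$ will first record the input in weak auxiliary waves. The
intensities of these waves then steer a unitary transformation of the input, and the
reaction on the auxiliary waves only affects their phases.

\medskip\noindent(I). \emph{Writing $T$ with unitary matrices.}
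Extend $T$ continuously to $\cH$ by Dugundji's theorem, and average over the phase so
that (P) holds everywhere. As $\cK$ is compact, there are finite dimensional spaces
$V_0\subset Y_0$ such that, with $g_0:=\Pi_{V_0}g$ and $y(x):=\Pi_{Y_0}T(x)$,
\[
\|g-g_0\|\le\delta,\qquad\|y(g_0)-T(g)\|\le2\delta\qquad(g\in\cK).
\]
Let $J:V_0\to Y_0^\perp$ be a linear isometry. Let $Y$ be a finite dimensional
$C$-invariant space containing $Y_0$ and $JV_0$. Choose a Hermitian $A'$ on $Y$ such
that $e^{iA'}=J$ on $V_0$. For $x\in V_0$ and $\nu>0$, define a Hermitian $A(x)$ on
$Y$ by
\[
iA(x):=\frac\pi2\;\frac{y(x)\ip{Jx}{\cdot}-Jx\,\ip{y(x)}{\cdot}}{\|x\|\,\|y(x)\|+\nu}.
\]
It is continuous and phase invariant in $x$. The matrix $e^{iA(x)}$ turns $Jx$ towards
the orthogonal vector $y(x)$ by the angle $\frac\pi2\|x\|\|y\|/(\|x\|\|y\|+\nu)$. If
$g\in\cK$ and $\|g_0\|\ge3\delta$, then $\|y(g_0)\|$ is at least $\delta$ and differs
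from $\|g_0\|$ by at most $3\delta$. For small $\nu$ we get, for all such $g$,
\begin{equation}\label{rot}
\|e^{iA(g_0)}e^{iA'}g_0-T(g)\|\le6\delta .
\end{equation}
By a partition of unity, there are finitely many real phase invariant functions
$\chi_l\in C_c^\infty(V_0\setminus\{0\})$ and constant Hermitian matrices $A_l$ such that
\begin{equation}\label{part}
\sum_l\chi_l(x)^2=1,\qquad\Big\|\sum_l\chi_l(x)^2A_l-A(x)\Big\|\le\frac\delta R
\qquad\text{for }3\delta\le\|x\|\le R .
\end{equation}

\medskip\noindent(II). \emph{The auxiliary waves.}
Let $Z$ be an orthogonal sum of copies of $V_0$, one for each $l$. Embed it in $\cH$ so
that $Y$, $Z$ and $CZ$ are mutually orthogonal. To do so, take as a basis of $Z$ vectors
$(e_{2j-1}+ie_{2j})/\sqrt2$, where the $e_j=Ce_j\perp Y$ are orthonormal. Put
$V:=Y\oplus Z\oplus CZ$. We write its points as $(x,z,z')$ with $z=(z_l)$, and put
$x_0:=\Pi_{V_0}x$. For $\varepsilon>0$, let $\Psi_1,\Psi_2,\Psi_3$ be the time one maps
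of the phase invariant Hamiltonians
\[
\varepsilon\sum_l\Im\Big\langle z_l,\chi_l(x_0)\frac{x_0}{\|x_0\|}\Big\rangle,\qquad
\frac{\|z\|^2}{2\varepsilon^2}\ip x{A'x},\qquad
\sum_l\frac{\|z_l\|^2}{2\varepsilon^2}\ip x{A_lx}.
\]
Put $\Psi:=\Psi_3\Psi_2\Psi_1$ and $T':=\Psi^\top\Psi$.

Start from $(x,0,0)$ with $\|x\|\le R$ and $\|x_0\|\ge3\delta$. The map $\Psi_1$ moves
$x$ by $\mathcal O(\varepsilon^2)$ and produces
$z_l=\varepsilon\chi_l(x_0)x_0/\|x_0\|+\mathcal O(\varepsilon^3)$. The next two flows
conserve each $\|z_l\|$. They multiply the $Y$-component by
$\exp(i\varepsilon^{-2}\|z\|^2A')$ and by $\exp(i\varepsilon^{-2}\sum\|z_l\|^2A_l)$. The
component $z'$ remains zero.

The maps $\Psi_2$ and $\Psi_3$ fix every point with $z=0$. Hence $\Psi_2^\top$ and
$\Psi_3^\top$ fix every point with $z'=0$. Moreover
$\Psi_1^\top=I+\mathcal O(\varepsilon)$ on $V\cap\cB_R$. Therefore, uniformly in these
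$x$,
\begin{equation}\label{limit}
T'(x)\longrightarrow\exp\Big(i\sum_l\chi_l(x_0)^2A_l\Big)e^{iA'}x
\qquad\text{as }\varepsilon\to0 .
\end{equation}

\medskip\noindent(III). \emph{Conclusion.}
By \eqref{rot}, \eqref{part} and \eqref{limit}, we can fix $\varepsilon$ so that
$\|T'(\Pi_Yg)-T(g)\|\le9\delta$ for $g\in\cK$ with $\|g_0\|\ge3\delta$. The same bound
holds for the other $g\in\cK$, because both vectors then have norm at most $4\delta$.
The modulus of continuity of $T'$ on $V\cap\cB_R$ does not depend on the choice of the
$e_j$. Since $\cK$ is compact, we can choose them so that
$\sup_{\cK}\|\Pi_Vg-\Pi_Yg\|$ is as small as we wish. Together with
$\|g-\Pi_Vg\|\le\delta$, this gives $\|T'-T\|\le11\delta$ on $\cK$. \qed

\subsection{Proof of Corollary \ref{cor}}

Equation \eqref{eff} reads
\[
u=(I-\mathbf G\Lambda)^{-1}\big(\mathbf bg+\mathbf G\nabla_uw(\cdot,u)\big),
\]
and the right side is a contraction. Since $\mathbf b$ is compact, the solutions for
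$g\in\cB_R$ form a compact set. Let $V_n$ and $\Pi_n$ be as above. Let $Q_n$ be real
orthogonal projections of finite rank in $\LL^2(\Omega_0)$, with ranges in
$\LL^\infty$, which converge strongly to $I$.

In the network \eqref{eff}, keep the real part of $\mathbf G$, replace $\mathbf b$ by
$\mathbf b\Pi_n$, and replace $\int w(x,u)$ by $\int w(x,Q_nu)$. For large $n$ the new
fixed point maps are uniform contractions. They converge to the old one, uniformly
for $g\in\cB_R$ and $u$ in compact sets. So their outputs $T_n$ converge, uniformly on
$\cB_R$, to the scattering map of the body. Each $T_n$ acts only on $V_n$. It is smooth
by the implicit function theorem, and it satisfies (P), (R), (S) by Lemma
\ref{lem-cons}. Theorem \ref{main-1} applies to $T_n$. \qed

\section{Construction of the algebraic system}\label{sec-constr}

\subsection{Proof of Proposition \ref{prop-syn}}\label{sec-chain}

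There are four steps.

\medskip\noindent(I). \emph{Factorization $T=\Psi^\top\Psi$.}
The maps $x\mapsto T(tx)/t$ join $T$ smoothly to $DT(0)$, and they satisfy (P), (R),
(S). The unitary map $DT(0)$ satisfies (R), so its eigenspaces are $C$-invariant. Hence
it equals $e^{iL}$, with $L$ Hermitian and real, and the maps $e^{itL}$ join it to the
identity. After reparametrization we get a smooth path $T_t$ from $T_0=I$ to $T_1=T$,
with the three properties.

By (R), $J_t:=CT_t$ is an involution. Define the vector field $X_t$ by
$\dot J_t=X_t\circ J_t$. It generates the isotopy $J_tC$, which satisfies (P) and (S).
Hence $X_t$ has a smooth phase invariant Hamiltonian. Differentiating $J_t\circ J_t=I$
in $t$ gives $DJ_t\,X_t=-X_t\circ J_t$. Let $\Xi_t$ be the flow of $X_t/2$. Then
\[
\frac d{dt}(J_t\Xi_t)=X_t(J_t\Xi_t)+\tfrac12DJ_t\,X_t(\Xi_t)=\tfrac12X_t(J_t\Xi_t).
\]
Thus $J_t\Xi_t=\Xi_tJ_0=\Xi_tC$. With $\Psi:=\Xi_1^{-1}$ we obtain
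$T=C\Psi^{-1}C\Psi=\Psi^\top\Psi$. The map $\Psi$ is the time one map of a smooth phase
invariant Hamiltonian $\mathsf h_t$. Its flow preserves the norm. So a radial cut-off
makes $\mathsf h_t$ compactly supported without changing $\Psi$ on $V\cap\cB_R$.

\medskip\noindent(II). \emph{A network which composes maps.}
Let $h$ be a real function on $V$ with $\Lip\nabla h\le1/2$. Define $\Psi_h:x\mapsto x'$
by
\begin{equation}\label{mid}
u=x+i\nabla h(u),\qquad x'=x+2i\nabla h(u).
\end{equation}
The first equation has a unique solution, which is the midpoint of $x$ and $x'$.
Exchanging $x$ with $x'$ shows that $\Psi_h^{-1}=\Psi_{-h}$. Conjugating then gives
$\Psi_h^\top=\Psi_{h\circ C}$.

For a large integer $n$ put $h_j:=\mathsf h_{j/n}/n$ and $h_{2n+1-j}:=h_j\circ C$,
$1\le j\le n$. Formula \eqref{mid} is the implicit midpoint rule. So
$\Psi^{(n)}:=\Psi_{h_n}\cdots\Psi_{h_1}$ and its inverse converge uniformly to $\Psi$
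and $\Psi^{-1}$. Hence
\[
\Psi_{h_{2n}}\cdots\Psi_{h_1}=(\Psi^{(n)})^\top\Psi^{(n)}\longrightarrow T
\qquad\text{uniformly on }V\cap\cB_R .
\]
On $X:=V^{2n}$ define
\[
bg:=(\Pi_Vg,\dots,\Pi_Vg),\qquad(Ap)_j:=i\sum_l\operatorname{sgn}(j-l)\,p_l,\qquad
W(u):=\sum_jh_j(u_j).
\]
Equip $X$ with the conjugation $(\bar u)_j:=Cu_{2n+1-j}$. Then $b$ and $A=A^*$ are real,
and $W$ is invariant. The network \eqref{net} reads
\[
u_j=\Pi_Vg+2i\sum_{l<j}\nabla h_l(u_l)+i\nabla h_j(u_j).
\]
This triangular system is the succession of the steps \eqref{mid}. It is $R$-regular,
and its output is $\Psi_{h_{2n}}\cdots\Psi_{h_1}$, extended by the identity on
$V^\perp$. Fix $n$ so that this output is within $\delta/3$ of $T$. An orthonormal basis
of vectors fixed by the conjugation identifies $X$ with $\CC^m$ and its usual
conjugation.

\medskip\noindent(III). \emph{Replacing $W$ by Kerr potentials.}
Let $b':\cH\to\CC^m$ be bounded, real and surjective, and vanish on $V$. Replace $b$ by
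$b+\varepsilon b'$, which is surjective. As $\nabla W$ is bounded, so are the solutions.
By Lemma \ref{lem-pert}, for small $\varepsilon>0$ the network stays $R$-regular and its
output moves by at most $\delta/3$.

Now $b^*$ is injective. Lemma \ref{lem-cons}(1) bounds $p$, and then $u$, by a constant
\emph{which does not depend on the invariant potential}. By Lemma \ref{lem-pert} we may
therefore replace $W$ by any smooth invariant function which is close enough to it in
$C^2$ on one fixed ball. The network stays $R$-regular, and the output moves by at most
$\delta/3$ again.

The map $q\mapsto(1+|q|^2)q$ is a diffeomorphism of $\CC^3$. Its inverse is
\begin{equation}\label{def-phi}
\mathsf n(u)=\phi'(|u|^2)\,u,\qquad\text{where}\quad
\phi'(t)+t\,\phi'(t)^3=1,\quad\phi(0)=0 .
\end{equation}
By Lemma \ref{lem-ridge} we can take, up to an additive constant,
\[
W(u)=\sum_{j=1}^Nc_j\,\phi(|L_ju|^2),\qquad c_j\in\RR\setminus\{0\},\quad
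L_j\in\RR^{3\times m}.
\]

\medskip\noindent(IV). \emph{One dipole for each term.}
Choose $\beta_j\in\{-f_+'(0),-f_-'(0)\}$ and $s_j>0$ with $c_j=\beta_js_j^2$. This is
where both signs are used. Put
\[
\zeta_j:=\beta_js_j,\qquad Lu:=\big(\beta_js_j^{3/2}L_ju\big)_j,\qquad
p_j:=s_j^{1/2}\,\mathsf n(L_ju).
\]
The last relation is equivalent to $(\zeta_j+\beta_j|p_j|^2)p_j=(Lu)_j$, and it gives
$\nabla W(u)=L^*p$. The network is thus equivalent to these relations together with
$u=bg+(A+ibb^*)L^*p$. Eliminating $u$, we obtain the dipole system \eqref{dip} with
couplings $LAL^*$ and $Lb$, and with the same output. The same elimination applies to
the linearized equations. So this dipole system is $R$-regular. \qed

\subsection{Multipoles generated by iterated dimers}\label{sec-dimer}

A \emph{linear configuration} is a finite set of distinct points $y_l$ with real
numbers $\zeta_l$ such that the system
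\begin{equation}\label{lin}
\zeta_lq_l-\sum_{l'\ne l}G_0(y_l-y_{l'})\,q_{l'}=E(y_l)
\end{equation}
is uniquely solvable. Its \emph{response} is the map
$K:E\mapsto\sum_lq_l\delta_{y_l}$. We regard $K$ as an operator from $\HH^s(\RR^3)$ to
$\HH^{-s}(\RR^3)$, with $s$ large. Responses converge in the operator norm.

A \emph{multipole at $y$} is a distribution $\ell=L(\partial)\delta_y$, where $L$ is a
polynomial with values in $\RR^3$. We write $\ell\otimes\ell$ for
$E\mapsto\ell(E)\ell$. We call $\ell$ \emph{attainable} if, for every $\kappa\neq0$ in
$\RR$, the operator $\kappa\,\ell\otimes\ell$ is a limit of responses of configurations
whose points tend to $y$. For fixed $s$, the attainable multipoles at $y$ are stable
under limits and real multiples. Attainability is also stable under translations.

\begin{lemma}\label{lem-union}
Let $\ell_1,\dots,\ell_n$ be attainable multipoles at distinct points. Let $\mathsf Z$
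be a real matrix with non-zero diagonal entries and with
$\mathsf Z_{jl}=-\ell_j(G_0\ell_l)$ for $j\ne l$. If $\mathsf Z$ is invertible, then
$\sum_{j,l}(\mathsf Z^{-1})_{jl}\,\ell_j\otimes\ell_l$ is a limit of responses of
configurations concentrating at these points.
\end{lemma}

\begin{proof}
Take configurations with responses $K_j\to\ell_j\otimes\ell_j/\mathsf Z_{jj}$. For their
union, \eqref{lin} is equivalent to
\[
\mu_j=K_j\Big(E+\sum_{l\ne j}\chi_jG_0\chi_l\,\mu_l\Big).
\]
Here the $\chi_j$ are cut-off functions with disjoint supports, equal to one near the
respective points. The operators $\chi_jG_0\chi_l:\HH^{-s}\to\HH^s$ are bounded, so this
system converges in norm. In the limit $\mu_j=t_j\ell_j$ with
$\mathsf Zt=(\ell_j(E))_j$. The limit system is a finite rank perturbation of the
identity and is injective. Hence it is invertible, and the inverses converge.
\end{proof}

Let $L$ have degree $d$ and leading homogeneous part $L^0$. Put
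$\sigma_\ell(\xi):=\xi\cdot L^0(\xi)$. We call $\ell$ \emph{charged} if $|\xi|^2$ does
not divide $\sigma_\ell$. As $x\to0$,
\[
(G_0\ell)(y+x)=\nabla\sigma_\ell(\partial)\Phi_0(x)+\mathcal O(|x|^{-d-2}).
\]
The first term is homogeneous of degree $-d-3$. By Fourier transform, a function
$\sigma(\partial)\Phi_0$ vanishes away from $0$ only if $|\xi|^2$ divides $\sigma$. This
has two consequences.
\begin{enumerate}
\item[(i)] If $\ell$ is charged, then $G_0\ell$ is unbounded near $y$.
\item[(ii)] Let $\ell_1,\ell_2$ be charged multipoles at $y$, and let $\ell_2^x$ be
$\ell_2$ translated by $x$. Then
$\gamma_\varepsilon:=\ell_2^{\varepsilon e}(G_0\ell_1)$ satisfies
$|\gamma_\varepsilon|\to\infty$ as $\varepsilon\to0$, for a dense set of directions $e$.
\end{enumerate}
Indeed, the leading term in (ii) is
$\pm(\sigma_{\ell_1}\sigma_{\ell_2})(\partial)\Phi_0(\varepsilon e)$. It is analytic in
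$e$, and it is not identically zero because $|\xi|^2$ is irreducible.

\begin{lemma}\label{lem-multi}
Every multipole $\ell$ of degree $d$ is attainable, with $s\ge d+3$.
\end{lemma}

\begin{proof}
A dimer has a symmetric and an antisymmetric mode. We tune one of them to resonance,
and the other is suppressed as the distance shrinks. We use this three times.

\emph{Dipoles.} Place two points at $y$ and $y+\varepsilon e$, with $|e|=1$ and the same
$\zeta$. Put $\mathsf G:=G_0(\varepsilon e)$. On real fields, the response has the
quadratic form
\[
\tfrac12E_+\cdot(\zeta-\mathsf G)^{-1}E_++\tfrac12E_-\cdot(\zeta+\mathsf G)^{-1}E_-,
\qquad E_\pm:=E(y)\pm E(y+\varepsilon e).
\]
The eigenvalue of $\mathsf G$ on $e$ is $\gamma\sim(2\pi\varepsilon^3)^{-1}$. Its
eigenvalue on $e^\perp$ is asymptotic to $-\gamma/2$. With $\zeta:=\gamma+2/\kappa$ the
form tends to $\kappa(e\cdot E(y))^2$. So $e\delta_y$ is attainable.

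\emph{Sums.} Let $\ell_1,\ell_2$ be charged and attainable at $y$, and take $e$ as in
(ii). Apply Lemma \ref{lem-union} to $\ell_1$ and $\ell_2^{\varepsilon e}$, with both
diagonal entries equal to $\zeta$. It gives the operator
\[
\frac{\ell_+\otimes\ell_+}{2(\zeta-\gamma_\varepsilon)}
+\frac{\ell_-\otimes\ell_-}{2(\zeta+\gamma_\varepsilon)},\qquad
\ell_\pm:=\ell_1\pm\ell_2^{\varepsilon e}.
\]
Take $\zeta:=\gamma_\varepsilon+1/(2\kappa)$ and let $\varepsilon\to0$. By a diagonal
argument, $\ell_1+\ell_2$ is attainable.

\emph{Derivatives.} In the same formula take $\ell_2=\ell_1$ and
$\zeta:=-\gamma_\varepsilon+\varepsilon^2/(2\kappa)$. We find that $\partial_e\ell_1$ is
attainable for a dense set of directions, hence for all directions.

Let $e_j$ be the coordinate vectors. The monomials $e_j\partial^\alpha\delta_y$ are
charged, so by induction they are attainable for $|\alpha|\le d+1$. Start from
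$\nu e_1\partial_1^{d+1}\delta_y$, with $\nu>0$, and add the monomials of $\ell$ one at a
time. All partial sums have the same leading part, so they are charged and attainable.
Finally let $\nu\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-wire}}\label{sec-wire}

Let $A,b$ be the couplings of the given system. Place its $N$ nonlinear dipoles at
arbitrary distinct points $z_j\in\Omega$, and let $A^0,b^0$ be the resulting couplings
\eqref{FL}. We shall correct them by a linear configuration in a ball
$O\Subset\Omega\setminus\{z_1,\dots,z_N\}$. Let $\chi$ be a cut-off function which
equals one on $O$ and vanishes near the $z_j$. Define
\[
\cV:\cH\oplus\CC^{3N}\to\HH^s,\qquad
\cV(m,p):=\chi\Big(\cE m+\sum_jG_0(\cdot-z_j)p_j\Big).
\]
For $\mu$ supported in $O$ we have $\cV^*\mu=\big(\cE^*\mu,((G_0\mu)(z_j))_j\big)$.

\medskip\noindent(I). \emph{Every real self-adjoint operator $\Delta$ of finite rank on
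$\cH\oplus\CC^{3N}$ is a norm limit of operators $\cV^*K\cV$, with $K$ the response of a
configuration in $O$.}

Write $\Delta=\sum_{j=1}^n\kappa_j\,v_j\ip{v_j}{\cdot}$, with real vectors $v_j$ and
$\kappa_j\ne0$. Take distinct points $y_j\in O$ and a small $\nu>0$. We choose
inductively charged multipoles $\ell_j$ at $y_j$ such that
\begin{equation}\label{runge}
\|\cV^*\ell_j-v_j\|<\nu,\qquad|\ell_j(G_0\ell_l)|<\nu\quad(l<j).
\end{equation}
For this, we claim that the map $\ell\mapsto(\cV^*\ell,(\ell(G_0\ell_l))_{l<j})$, defined
on the multipoles at $y_j$, has dense range among the real vectors. Suppose that a real
vector $(m,p,(c_l))$ is orthogonal to the range. Then the field
\[
\cE m+\sum_iG_0(\cdot-z_i)p_i+\sum_{l<j}c_l\,G_0\ell_l
\]
vanishes to infinite order at $y_j$. It is analytic outside a finite set, so it vanishes
there. Non-zero real dipoles are charged. By (i), all $p_i$ and $c_l$ are zero, and then
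$m=0$. This proves the claim and gives \eqref{runge}. Adding a small multiple of a
monomial of higher degree makes $\ell_j$ charged.

By Lemma \ref{lem-multi} we can apply Lemma \ref{lem-union} with
$\mathsf Z_{jj}=1/\kappa_j$. As $\nu\to0$, we have
$\mathsf Z^{-1}\to\operatorname{diag}(\kappa_j)$ and $\cV^*\ell_j\to v_j$. This proves
(I).

\medskip\noindent(II). \emph{The enlarged Foldy--Lax system.}
Add the points of such a configuration, with $\beta=0$, to the nonlinear dipoles. Let
$\mu=\sum q_l\delta_{y_l}$ be their polarization, and put
$m:=g+i(b^{0*}p+\cE^*\mu)$. The Foldy--Lax equations at the added points say exactly
that $\mu=K\cV(m,p)$. Put
\[
\mathsf M=\begin{pmatrix}\mathsf M_{11}&\mathsf M_{12}\\
\mathsf M_{21}&\mathsf M_{22}\end{pmatrix}
:=\begin{pmatrix}0&b^{0*}\\ b^0&A^0\end{pmatrix}+\cV^*K\cV .
\]
The output is $2m-g$, and the remaining equations are
\[
m=g+i(\mathsf M_{11}m+\mathsf M_{12}p),\qquad
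(\zeta_j+\beta_j|p_j|^2)p_j=(\mathsf M_{21}m+\mathsf M_{22}p)_j .
\]
By (I), we can make $\mathsf M$ as close as we wish to
$\left(\begin{smallmatrix}0&b^*\\ b&A\end{smallmatrix}\right)$. Solve the first equation
for $m$ and substitute in the second. We obtain the given system \eqref{dip} and its
output, up to terms which are linear in $(g,p)$ and have arbitrarily small norm. All
$\beta_j$ are non-zero, so the solutions satisfy $|p|^3\lesssim1+|p|$ and are bounded.
By Lemma \ref{lem-pert}, the equation for $p$ has a unique solution, which is
non-degenerate, and the outputs are close. Since $(m,\mu)$ was eliminated by solving
invertible linear equations, the full Foldy--Lax system is $R$-regular. \qed

\section{Derivation of the nonlinear algebraic system}\label{sec-FL}

We prove Proposition \ref{prop-FL}. The points $z_j$ are fixed, and the implied
constants do not depend on $a$. We start from an arbitrary $\LL^2$ solution of
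\eqref{LS}, with no restriction on its size.

\medskip\noindent(I). \emph{Scaling and tuning.}
Put $v:=|B|a^3$, so that $\tau=81v^3$. For $x\in B$ put $P_j(x):=vP(z_j+ax)$ and
$U_j(x):=U(z_j+ax)$. In this section $P$ and $U$ denote these tuples, and norms are
taken in $\LL^2(B,dx/|B|)$. Let $\Pi$ be the mean value and $\Pi':=I-\Pi$. Then
$p_j:=\Pi P_j$ is the dipole moment of $D_j$, and we write $P=p+Q$.

In Definition \ref{def-wp} we take $c:=a\sqrt v$. Each admissible $U$ then satisfies
\begin{equation}\label{U}
\|U-bg\|\lesssim a\qquad\text{for some }g\in\cB_R .
\end{equation}
After scaling, the action of $-G_0$ within one ball is $\nabla M+\Theta_a$, where
$\Theta_a$ has a kernel of size $a^2/|x-y|$. So $\|\Theta_a\|\lesssim a^2$. The operator
$\Theta_a$ is self-adjoint and commutes with rotations. Hence $\Pi\Theta_a\Pi=t_a\Pi$,
with a real number $t_a=\mathcal O(a^2)$. We choose
\begin{equation}\label{tune}
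\lambda_j:=\tfrac13+t_a-v\zeta_j,\qquad\eta_j:=-1/\lambda_j .
\end{equation}
The interactions between different balls and the term $i\cE\cE^*$ have smooth kernels.
Together they define an operator $\cA_a$ with
\begin{equation}\label{Aa}
\|\cA_a-(A+ibb^*)\Pi\|\lesssim a .
\end{equation}

\medskip\noindent(II). \emph{The constitutive law.}
Let $\psi_j(x):=f_j(|x|^2)x$. We have $|D\psi_j|\le c_0$, $|D\psi_j(x)|\lesssim|x|^2$,
and $D\psi_j(x)=f_j'(0)D(|x|^2x)+\mathcal O(|x|^4)$ near $0$. The map
$x\mapsto\eta_jx+\psi_j(x)$ has an inverse $X_j$ with $\Lip X_j\le(|\eta_j|-c_0)^{-1}$,
and $X_j(y)=-\lambda_jy+\lambda_j\psi_j(X_j(y))$. So the constitutive law is equivalent
to
\[
E=-\frac{\lambda_j}vP_j+\cN_j(P_j),\qquad
\cN_j(\xi):=\frac{\lambda_j}{9v^{3/2}}\,\psi_j\big(X_j(9\sqrt v\,\xi)\big).
\]
Since $81\lambda_j^4\to1$, we obtain, as $a\to0$,
\begin{equation}\label{N1}
\cN_j(\xi)\longrightarrow\beta_j|\xi|^2\xi\qquad\text{in }C^1_{loc}(\CC^3).
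\end{equation}
We also have the global bounds
\begin{equation}\label{N2}
|D\cN_j(\xi)|\lesssim|\xi|^2,\qquad v\,|D\cN_j(\xi)|\le c_1+o(1),\qquad
c_1:=\frac{c_0}{3(3-c_0)}<\frac1{15}.
\end{equation}
The last inequality is the assumption $c_0<1/2$. By \eqref{N2}, for $\xi$ in a bounded
set and every $\xi'$,
\begin{equation}\label{N3}
|D\cN_j(\xi+\xi')|\lesssim1+\min(|\xi'|^2,v^{-1})\le1+v^{-1/2}|\xi'| .
\end{equation}
Equation \eqref{LS} becomes
\begin{equation}\label{scaled}
(\nabla M+\Theta_a-\lambda_j)P_j+v\,\cN_j(P_j)=v\,(\cA_aP+U)_j .
\end{equation}

\medskip\noindent(III). \emph{Estimation of $Q$.}
Projecting \eqref{scaled} by $\Pi'$ gives
\begin{equation}\label{Qeq}
\Pi'(\nabla M+\Theta_a-\lambda_j)Q_j
=-\Pi'\Theta_ap_j-v\,\Pi'\cN_j(p_j+Q_j)+v\,\Pi'(\cA_aP+U)_j .
\end{equation}
By \eqref{gap}, the operator on the left has an inverse of norm at most $15+o(1)$. Since
$15c_1<1$, equation \eqref{Qeq} is a global contraction for $Q$, uniformly in $a$, $p$
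and $U$. So it has exactly one solution $Q=Q(p,U)$. The field $\cN_j(p_j)$ is constant,
hence $\Pi'\cN_j(p_j)=0$. Comparing with $Q=0$, we get
\begin{equation}\label{Qest}
\|Q\|\lesssim a^2\,(|p|+\|U\|).
\end{equation}

\medskip\noindent(IV). \emph{Estimation of $p$.}
Take the inner product of \eqref{LS} with the polarization, and keep the imaginary part.
By \eqref{split}, $\|\cE^*P\|^2\le\|P\|\,\|U\|$. Moreover
\begin{equation}\label{far}
\|\cE^*P-b^*p\|\lesssim a\|P\| .
\end{equation}
The operator $b^*$ is injective. Indeed, if $b^*p=0$, then by Rellich's lemma and
analyticity the field of the dipoles $p_j\delta_{z_j}$ vanishes outside the points
$z_j$, and its singularities give $p=0$. With \eqref{Qest} and \eqref{U} we conclude
that every solution satisfies $|p|\le\rho$, for a constant $\rho$ independent of $a$. We
take $\rho$ large enough for Lemma \ref{lem-pert}.

For $|p|,|p'|\le\rho$ write $Q=Q(p,U)$ and $Q'=Q(p',U)$. By \eqref{N3} and
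\eqref{Qest},
\[
\|\cN_j(p_j+Q_j)-\cN_j(p_j'+Q_j)\|\lesssim(1+a^{-3/2}\|Q\|)\,|p-p'|\lesssim|p-p'| .
\]
The contraction \eqref{Qeq} then gives
\begin{equation}\label{Qlip}
\|Q\|+\|Q'\|\lesssim a^2,\qquad\|Q-Q'\|\lesssim a^2|p-p'| .
\end{equation}

\medskip\noindent(V). \emph{The equation for $p$.}
Project \eqref{scaled} by $\Pi$, use \eqref{tune}, and divide by $v$. We obtain the
Foldy--Lax system, with the following term added to its left side:
\begin{align*}
\cR_j(p):={}&\big[\Pi\cN_j(p_j+Q_j)-\beta_j|p_j|^2p_j\big]+v^{-1}\Pi\Theta_aQ_j\\
&-\big(\Pi\cA_aP-(A+ibb^*)p\big)_j-(\Pi U-bg)_j .
\end{align*}
We claim that $\sup|\cR|+\Lip\cR\to0$ on $\{|p|\le\rho\}$, uniformly in $g$ and $U$. For
the last three terms this quantity is $\mathcal O(a)$, by \eqref{Qlip}, \eqref{Aa} and
\eqref{U}. For the bracket, write
\begin{align*}
\cN_j(p_j+Q_j)-\cN_j(p_j'+Q_j')&=\mathsf D(x)\,(p_j-p_j'+Q_j-Q_j'),\\
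\beta_j|p_j|^2p_j-\beta_j|p_j'|^2p_j'&=\mathsf D_0\,(p_j-p_j').
\end{align*}
Here $\mathsf D(x)$ and $\mathsf D_0$ are the averages of the derivatives along the
corresponding segments. On the set where $|Q_j|+|Q_j'|\le a$, we have
$\mathsf D-\mathsf D_0\to0$ uniformly, by \eqref{N1}. The complement has measure
$\mathcal O(a^2)$, by \eqref{Qlip}. By \eqref{N3}, the $\LL^2$ norm of
$\mathsf D-\mathsf D_0$ on the complement is $\mathcal O(a+a^{1/2})$. Hence
$\|\mathsf D-\mathsf D_0\|\to0$, and the increment of the bracket is at most
\[
\|\mathsf D-\mathsf D_0\|\,|p-p'|+\|\mathsf D\|\,\|Q-Q'\|=o(1)\,|p-p'| .
\]
At $p=0$, \eqref{N3} bounds the bracket by a multiple of $\|Q\|+v^{-1/2}\|Q\|^2$, which
tends to zero. This proves the claim.

By Lemma \ref{lem-pert} and step (IV), for small $a$ equation \eqref{LS} has exactly one
solution. Its dipole moments converge to the Foldy--Lax solution, uniformly in $g$. By
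\eqref{far}, $S_D$ converges uniformly on $\cB_R$ to the output of the Foldy--Lax system.

Finally, for fixed $a$, both $Q$ and $\cR$ are Lipschitz in $U$. By Lemma
\ref{lem-pert}, the solution is Lipschitz in $U$ on each ball of radius $c$ about a
point of $\cE\cB_R$, with a uniform constant. The union of these balls is convex, so the
solution is Lipschitz on it. The cluster is well posed at level $R$. \qed

\section{Appendix}

\subsection{Density of the Kerr potentials}

\begin{lemma}\label{lem-ridge}
Let $\phi$ be given by \eqref{def-phi}. On any ball of $\CC^m$, every smooth invariant
function is a $C^2$ limit of real linear combinations of the constant $1$ and of the
functions $\phi(|Lu|^2)$, with $L\in\RR^{3\times m}$.
\end{lemma}

\begin{proof}
The relation $\phi'=1-t\phi'^3$ shows, by induction, that the Taylor coefficients of
$\phi'(-t)$ at $0$ are all positive. So $\phi^{(n)}(0)\neq0$ for $n\ge1$. Now
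\[
\partial_\lambda^n\,\phi(\lambda|Lu|^2)\big|_{\lambda=0}=\phi^{(n)}(0)\,|Lu|^{2n},
\]
and the left side is a $C^2$ limit of difference quotients with $\lambda\ge0$. Hence the
closed span contains all the functions $|Lu|^{2n}$.

By the Weierstrass theorem and averaging, it remains to show that these functions span
the invariant real polynomials. A phase invariant polynomial is a sum of terms of
bidegree $(n,n)$ in $(u,\bar u)$. By polarization, it is a combination of the functions
$|\xi\cdot u|^{2n}$, $\xi\in\CC^m$. After averaging over the conjugation, we only have to
consider
\[
|v_1+iv_2|^{2n}+|v_1-iv_2|^{2n},\qquad v:=(\Re\xi\cdot u,\ \Im\xi\cdot u)\in\CC^2 .
\]
We have $|v_1\pm iv_2|^2=|v|^2\pm2\Im(v_1\bar v_2)$ and
$(\Im v_1\bar v_2)^2=|v_1|^2|v_2|^2-(\Re v_1\bar v_2)^2$. So the expression above is a
homogeneous polynomial of degree $n$ in the three quantities $|v_1|^2$, $|v_2|^2$ and
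$\Re v_1\bar v_2$. Such a polynomial is a combination of $n$-th powers of linear forms
taken from any non-empty open set. We take the forms
$\ip v{\mathsf Qv}=|\mathsf Q^{1/2}v|^2$, with $\mathsf Q$ real and positive definite.
Each of them equals $|Lu|^2$ for a real matrix $L$.
\end{proof}

\subsection{Smoothing of symplectic maps}

The following is a simple case of Zehnder's smoothing theorem \cite{Ze}.

\begin{lemma}\label{lem-smooth}
Let $S$ be a symplectic, norm preserving $C^1$ diffeomorphism of an open ball about $0$
in $\CC^n$. On each smaller closed ball about $0$, it is a uniform limit of smooth
symplectic embeddings.
\end{lemma}

\begin{proof}
On a closed ball of intermediate radius, the diffeomorphisms $S(tx)/t$ form a
$C^1$-continuous path from $DS(0)$ to $S$. So $S$ is the product of a linear symplectic
map and finitely many norm preserving symplectic maps $x\mapsto x'$, which are as close
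to the identity in $C^1$ as we wish. For such a factor, $u=(x+x')/2$ is a $C^1$
coordinate. By the identity \eqref{sympl}, the function $u\mapsto(x'-x)/(2i)$ has a
symmetric derivative. On a slightly smaller ball it is thus the gradient of a function
$h\in C^2$ with small Hessian, and the factor is given by \eqref{mid}. Mollify each $h$.
Formula \eqref{mid} then defines smooth embeddings, which are symplectic by
\eqref{sympl}, and their product approximates $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} H. Ammari, I. Gorea and B. Li, Nonlinear modal reduction for
subwavelength dielectric scattering, arXiv:2608.24290.

\bibitem{AK} H. Ammari and T. Kosche, Nonlinear subwavelength resonances in three
dimensions, arXiv:2410.21173.

\bibitem{AL} H. Ammari and B. Li, Dielectric scattering resonances for high-refractive
resonators with cubic nonlinearity, arXiv:2508.12364.

\bibitem{CS} M. Camar-Eddine and P. Seppecher, Determination of the closure of the set
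of elasticity functionals, Arch. Ration. Mech. Anal. 170 (2003), 211--245.

\bibitem{CGS1} X. Cao, A. Ghandriche and M. Sini, Electromagnetic waves generated by a
hybrid dielectric-plasmonic dimer, arXiv preprint, December 2024.

\bibitem{CGS2} X. Cao, A. Ghandriche and M. Sini, Electromagnetic scattering by a
cluster of hybrid dielectric-plasmonic dimers, arXiv:2601.08242.

\bibitem{Ch} M. Chaperon, Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les
syst\`emes hamiltoniens, C. R. Acad. Sci. Paris 298 (1984), 293--296.

\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering
Theory, 4th ed., Springer, 2019.

\bibitem{EH} I. Ekeland and H. Hofer, Symplectic topology and Hamiltonian dynamics,
Math. Z. 200 (1989), 355--378.

\bibitem{El} Y. Eliashberg, A theorem on the structure of wave fronts and its
applications in symplectic topology, Funct. Anal. Appl. 21 (1987), 227--232.

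\bibitem{FS} D. E. Fernandes and M. G. Silveirinha, Asymmetric transmission and
isolation in nonlinear devices: why they are different, arXiv:1803.11453.

\bibitem{FP} M. J. Friedman and J. E. Pasciak, Spectral properties for the
magnetization integral operator, Math. Comp. 43 (1984), 447--453.

\bibitem{GKM} R. Griesmaier, M. Kn\"oller and R. Mandel, Inverse medium scattering for
a nonlinear Helmholtz equation, arXiv:2202.05533.

\bibitem{Gr1} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent.
Math. 82 (1985), 307--347.

\bibitem{Gr2} M. Gromov, Partial Differential Relations, Springer, 1986.

\bibitem{HWMF} T. W. Hughes, I. A. D. Williamson, M. Minkov and S. Fan, Wave physics as
an analog recurrent neural network, Sci. Adv. 5 (2019), eaay6946.

\bibitem{Ku} S. B. Kuksin, Infinite-dimensional symplectic capacities and a squeezing
theorem for Hamiltonian PDE's, Comm. Math. Phys. 167 (1995), 531--552.

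\bibitem{LSK} M. Lapine, I. V. Shadrivov and Y. S. Kivshar, Colloquium: Nonlinear
metamaterials, Rev. Mod. Phys. 86 (2014), 1093--1123.

\bibitem{LLPS} M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken, Multilayer feedforward
networks with a nonpolynomial activation function can approximate any function, Neural
Networks 6 (1993), 861--867.

\bibitem{LB} S. Lloyd and S. L. Braunstein, Quantum computation over continuous
variables, Phys. Rev. Lett. 82 (1999), 1784--1787.

\bibitem{MS} D. McDuff and D. Salamon, Introduction to Symplectic Topology, 3rd ed.,
Oxford University Press, 2017.

\bibitem{Mi} G. W. Milton, Realizability of metamaterials with prescribed electric
permittivity and magnetic permeability tensors, New J. Phys. 12 (2010), 033035.

\bibitem{MiS} G. W. Milton and P. Seppecher, Hybrid electromagnetic circuits,
arXiv:0910.0798.

\bibitem{RSO} M. S. S. Rahman, C.-Y. Shen and A. Ozcan, Universal function
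approximation via diffractive optical processors: physical limits, error bounds, and
learnability, arXiv:2608.04582.

\bibitem{SYF} Y. Shi, Z. Yu and S. Fan, Limitations of nonlinear optical isolators due
to dynamic reciprocity, Nature Photonics 9 (2015), 388--392.

\bibitem{Tu} D. Turaev, Polynomial approximations of symplectic dynamics and richness
of chaos in non-hyperbolic area-preserving maps, Nonlinearity 16 (2003), 123--135.

\bibitem{Ze} E. Zehnder, Note on smoothing symplectic and volume preserving
diffeomorphisms, in: Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977,
828--854.

\end{thebibliography}
\end{document}
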